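\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\title{A Revelation Principle for Robust Implementation\\ with Costly Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:} A planner needs information that agents acquire covertly and at a cost. She is almost sure of their payoffs but does not know their higher-order beliefs. We show that this uncertainty adds almost nothing to the constraints of Bayesian mechanism design. If each costly signal is correlated with the other signals, every social choice function that is strictly incentive compatible under free information is implemented by a finite mechanism, in an equilibrium that is robust in the sense of Kajii and Morris. Rare types may care about messages or follow arbitrary rules. With two agents whose signals are costly, correlation is exactly the condition under which this holds for all preferences. With independent signals, learning can unravel in every one-round mechanism, but a preliminary round makes every strict equilibrium outcome robust. In generic environments, the robust equilibrium can be made strict, and it survives small changes in the payoffs of all types.

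\medskip
\noindent\textbf{Keywords:} Robust Implementation, Revelation Principle, Information Acquisition, Higher-Order Beliefs.

\section{Introduction}\label{sec1}

The revelation principle reduces the question of what a planner can implement to a system of incentive constraints. It presumes that the planner's model is common knowledge, and the answer changes when this presumption is dropped. Implementation for all beliefs requires ex post incentive compatibility (Bergemann and Morris 2005). Strict implementation that extends to all nearby interim types requires monotonicity (Oury and Tercieux 2012).

Pei and Strulovici (2021) propose an ex ante criterion based on Kajii and Morris (1997). Whenever the planner's description of payoffs is right with probability close to one, some equilibrium should deliver the desired outcome with probability close to one. For a generic prior, they show that every social choice function passes this test, even when learning is costly. Their theorem rests on two assumptions. First, two agents can each learn the state, exactly or nearly so, which makes incentive constraints vacuous. Second, even the rare types that the planner has misdescribed respond to money and attach no value to messages as such.

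This leaves open what the criterion demands in ordinary mechanism design problems, where agents know different things and incentive constraints matter. It also leaves open whether anything survives under the original criterion of Kajii and Morris, in which rare types can do anything.

We answer both questions for finite environments with transfers, any number of agents, general signals, and interdependent values. Theorem~\ref{T1} shows that if no costly signal is independent of the other agents' signals, then
\[
\text{strictly incentive compatible}\ \Longrightarrow\ \text{robustly implementable}\ \Longrightarrow\ \text{incentive compatible}.
\]
Incentive compatibility is the usual Bayesian notion, computed as if information were free. Robustness is with respect to all Kajii--Morris perturbations. When information is in fact free, the theorem needs no assumption on the signals.

Our mechanism does not try to control the rare types. It stops their influence from spreading. Each agent attaches to his report a note about his own conduct, which affects only the transfers of the others. An agent who expects the notes to admit misreporting is paid to withdraw from the mechanism. Withdrawal, unlike misreporting, can be made non-contagious.

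Correlation cannot be dropped. Theorem~\ref{T2} shows that with two independent costly signals, there are preferences under which a strict equilibrium outcome cannot be robustly implemented, even approximately. The cause is that agents must decide whether to learn before they communicate. Theorem~\ref{T3} shows that with one preliminary round, every strict equilibrium outcome is robustly implementable in every environment, with unchanged transfers on the equilibrium path.

Finally, these constructions use agents' indifference about their notes. Theorem~\ref{T4} removes this feature in generic environments. Every social choice function that can be computed from the signals is then the exact outcome of a strict equilibrium, which remains robust when \emph{all} types may have small message-dependent payoffs. Neither monotonicity nor small learning costs are required.

Section~\ref{sec2} gives an example and Section~\ref{sec3} the model. Section~\ref{sec4} proves Theorems~\ref{T1}--\ref{T3}, and Section~\ref{sec5} proves Theorem~\ref{T4}. Section~\ref{sec6} discusses the limits of the results and the literature.

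\section{Example}\label{sec2}

We adapt the trial example of Pei and Strulovici. A defendant is guilty with probability $1/2$. Each of two agents can pay $c>0$ for a signal that is correct with probability $3/4$. The signals are independent conditional on the state, so they agree with probability $5/8$. The planner wants to convict if and only if both signals indicate guilt. Agents care only about money and the cost of learning.

Suppose the planner asks for the signals, follows the reports, and pays each agent $R$ if they agree. Against a truthful partner, learning and telling the truth yields $5R/8-c$, and guessing yields $R/2$. Truth-telling is a strict equilibrium if $R>8c$.

\paragraph{Contagion:} Nature draws $\omega_t$ with probability $\eta(1-\eta)^t$, $t=0,1,\dots$, where $\eta$ is small. The agents' information partitions are
\begin{equation}\label{chain}
\text{agent 1: }\{\omega_0\},\{\omega_1,\omega_2\},\{\omega_3,\omega_4\},\dots\qquad
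\text{agent 2: }\{\omega_0,\omega_1\},\{\omega_2,\omega_3\},\dots
\end{equation}
Type $\{\omega_0\}$ insists on reporting \emph{guilty}. Every other type assigns probability $1/(2-\eta)>1/2$ to the type that precedes him in the chain. By induction, all types report \emph{guilty} without learning. The same induction defeats the status quo rules of Pei and Strulovici, even with perfect signals, because those rules pay most for agreement on \emph{guilty}. Their restriction on perturbations excludes such a type.

\paragraph{Notes:} Now let each agent add a note, \emph{yes} or \emph{no}, stating whether he learned his signal and reported it truthfully. An agent receives $R$ if the reports agree and \emph{the other agent's} note is \emph{yes}. His own note has no effect on his payoff, so he is willing to write it honestly.

If his partner is truthful and writes \emph{yes} with probability $x$, and otherwise writes \emph{no}, the gain from learning is $xR/8-c$. With $R>32c$, this is positive whenever $x\geq 1/4$. The rare type may write \emph{yes}, and type $\{\omega_0,\omega_1\}$ then follows him in reporting \emph{guilty}. But that type writes \emph{no}. Type $\{\omega_1,\omega_2\}$ has $x$ close to $1/2$, so he and all later types are truthful.

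\paragraph{Withdrawal:} Here the reward can be made large enough to outweigh any interest in the verdict. In general, two signals of an agent may induce the same belief about the others, as with independent valuations. Such signals can be separated only through the outcome. This incentive is bounded, and misreports by others may reverse it. The general mechanism therefore lets an agent withdraw, which replaces the outcome by a default, and pays him to do so before his incentive to be truthful fails.

\section{General Model}\label{sec3}

\paragraph{Primitives:} There are $n\geq2$ agents and finite sets of states $\Theta$, outcomes $Y$, and signals $S_1,\dots,S_n$. The state and the signal profile $s\in S\equiv\prod_iS_i$ have joint distribution $\pi$. Each $\theta$ and each $s_i$ has positive probability. Let $\pi_i(s_i)\in\Delta(S_{-i})$ be the distribution of $s_{-i}$ given $s_i$, and let $\pi_{ij}(s_i)$ be its marginal on $S_j$. Agent $i$ can covertly observe $s_i$ at cost $c_i\geq0$. His payoff is $u_i(\theta,y)$ plus his transfer, minus $c_i$ if he observes $s_i$. We extend $u_i$ linearly to lotteries. A social choice function is a map $f:\Theta\to\Delta(Y)$.

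A \emph{mechanism} consists of finite message sets $M_i$, an outcome rule $g:M\to\Delta(Y)$, and transfers $t_i:M\to\mathbb R$, where $M\equiv\prod_iM_i$. A \emph{plan} for agent $i$ is a map $a_i:S_i\to M_i$. He needs to learn only if his plan is non-constant. The mechanism thus defines a finite game with plan sets $A_i$ and payoffs
\begin{equation}\label{U}
U_i(a)=\E\big[u_i(\theta,g(a(s)))+t_i(a(s))\big]-c_i\one\{a_i\text{ is non-constant}\}.
\end{equation}
The profile $a$ \emph{induces} the social choice function $\theta\mapsto\E[g(a(s))\mid\theta]$. The baseline model of Pei and Strulovici is the case $n=2$ and $s_1=s_2=\theta$.

\paragraph{Robustness Concerns:} A \emph{perturbation} of this game consists of a countable set $\Omega$, a full-support distribution $\Pi$ on $\Omega$, a partition of $\Omega$ for each agent, and payoffs $\widetilde U_i:\Omega\times A\to\mathbb R$. The draw $\omega$ is independent of $(\theta,s)$. The cells of an agent's partition are his \emph{types}, and he knows his type when he chooses a plan. The functions $\widetilde U_i$ are arbitrary, except that they are integrable conditional on each type of $i$.

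A type $\tau$ of agent $i$ is \emph{$\delta$-normal} if
\[
\E\Big[\max_a|\widetilde U_i(\omega,a)-U_i(a)|\ \Big|\ \tau\Big]\leq\delta,
\]
and \emph{normal} if this holds with $\delta=0$. In an \emph{$(\eta,\delta)$-perturbation}, all agents are $\delta$-normal with probability at least $1-\eta$. An \emph{$\eta$-perturbation} is an $(\eta,0)$-perturbation. Equilibrium means Bayes Nash equilibrium. The \emph{error} of an equilibrium is the largest, over $\theta$, total variation distance between $f(\theta)$ and the distribution of the outcome given $\theta$.

\begin{Definition}
A mechanism robustly implements $f$ if for every $\varepsilon>0$ there is $\eta>0$ such that every $\eta$-perturbation has an equilibrium with error less than $\varepsilon$.
\end{Definition}

The perturbations of Pei and Strulovici are those obtained by letting $u_i$ and $c_i$ in (\ref{U}) depend on $\omega$. Ours also include types who dislike certain messages, ignore money, care about the transfers of others, or are committed to a plan.

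\paragraph{Incentive Compatibility:} Our benchmark ignores both perturbations and learning costs.

\begin{Definition}
$f$ is incentive compatible if it is induced by a plan profile $\mu$ of some mechanism $(M,g,t)$ such that, for all $i$, $s_i$ and $m_i\neq\mu_i(s_i)$,
\begin{multline}\label{IC}
\E\big[u_i(\theta,g(\mu(s)))+t_i(\mu(s))\mid s_i\big]\\
\geq\E\big[u_i(\theta,g(m_i,\mu_{-i}(s_{-i})))+t_i(m_i,\mu_{-i}(s_{-i}))\mid s_i\big].
\end{multline}
It is strictly incentive compatible if all these inequalities can be made strict.
\end{Definition}

Strict incentive compatibility allows several signals to share a message. We call $f$ \emph{feasible} if $f(\theta)=\E[g(s)\mid\theta]$ for some $g:S\to\Delta(Y)$. Every incentive compatible $f$ is feasible.

\paragraph{Two Standard Devices:} Throughout, $\|\cdot\|$ is the Euclidean norm. The \emph{quadratic score} of a forecast $b$ when $r$ occurs is $-\|b-\one_r\|^2$, where $\one_r$ is the point mass at $r$. If $r$ has distribution $\nu$, the expected score is $-\|b-\nu\|^2$ plus a term that does not depend on $b$.

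Let $R_i\equiv S_i\cup\{\varnothing\}$, where $\varnothing$ stands for no information. For $r\in R_i$, let $v_i(r)\in\mathbb R^Y$ be the vector $(\E[u_i(\theta,y)\mid r])_{y\in Y}$, shifted by a constant so that its entries sum to zero. Agent $i$'s \emph{menu} has one item for each $r\in R_i$. The item is the uniform lottery on $Y$ plus $\rho v_i(r)$, sold at the price $\rho\|v_i(r)\|^2/2$. Here $\rho>0$ is small enough that these are lotteries. If an agent with information $r$ takes item $r'$ instead of item $r$, he loses
\begin{equation}\label{menu}
\tfrac{\rho}{2}\|v_i(r)-v_i(r')\|^2 .
\end{equation}

\section{Main Results}\label{sec4}

Theorem~\ref{T1} is our revelation principle. Theorem~\ref{T2} shows why it needs correlation. Theorem~\ref{T3} replaces correlation by a preliminary round.

\subsection{Robust Implementation under Correlated Signals}

We say that \emph{costly signals are correlated} if, for every $i$ with $c_i>0$, the signal $s_i$ is not independent of $s_{-i}$. The dependence can be arbitrarily weak. It is enough that some two signals of the agent induce different beliefs.

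\begin{Theorem}\label{T1}
If costly signals are correlated, every strictly incentive compatible social choice function is robustly implementable. Conversely, in every environment, every robustly implementable social choice function is incentive compatible.
\end{Theorem}

The error of the equilibrium we construct is at most a constant times $\eta$. In the unperturbed game, each agent's expected transfer is the same as in the mechanism that satisfies (\ref{IC}). If $c_i=0$, agent $i$'s transfer is the same at every signal profile.

\begin{Corollary}\label{C1}
Suppose costly signals are correlated.
\begin{enumerate}
\item If $\pi_i(s_i)\neq\pi_i(s_i')$ for all $i$ and $s_i\neq s_i'$, then $f$ is robustly implementable if and only if it is feasible.
\item If $(\pi_i(s_i),v_i(s_i))\neq(\pi_i(s_i'),v_i(s_i'))$ for all $i$ and $s_i\neq s_i'$, then the robustly implementable set lies between the convex set of incentive compatible functions and its relative interior.
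\end{enumerate}
\end{Corollary}

With $s_1=s_2=\theta$, part 1 contains Theorems 1 and 2 of Pei and Strulovici (2021) and extends them to all Kajii--Morris perturbations.

All our positive results use the following lemma. It is a form of iterated $p$-dominance (Tercieux 2006, Oyama and Tercieux 2009), adapted to allow for duplicate plans. Its proof repeats the critical path argument of Kajii and Morris (1997). From now on, $p\equiv1/(2n)$.

\begin{Lemma}\label{L1}
In a finite game $(A,U)$, let $A\supseteq A^0\supseteq\dots\supseteq A^L=\{a^*\}$ be product sets such that, for every $i$:
\begin{enumerate}
\item[(i)] For each $a_i\in A_i$, some $a_i'\in A_i^0$ satisfies $U_i(a_i',\cdot)\geq U_i(a_i,\cdot)$.
\item[(ii)] If $l\geq1$ and $\beta\in\Delta(A_{-i})$ satisfies $\beta(A^{l-1}_{-i})=1$ and $\beta(A^l_{-i})\geq p$, then every best reply to $\beta$ that lies in $A_i^0$ lies in $A_i^l$.
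\end{enumerate}
Then there is $\kappa$ such that every $\eta$-perturbation has an equilibrium in which $a^*$ is played with probability at least $1-\kappa\eta$. If $A^0=A$, then $a^*$ is a strict equilibrium, and for some $\delta>0$ the conclusion holds for all $(\eta,\delta)$-perturbations.
\end{Lemma}

\begin{proof}
There is $\delta>0$ such that, whenever $\beta(A_{-i}^{l-1})\geq1-\delta$ and $\beta(A_{-i}^l)\geq p$, every plan in $A_i^0\setminus A_i^l$ falls short of the best payoff against $\beta$ by more than $2\delta$. Otherwise, a limit of counterexamples as $\delta\to0$ would violate (ii).

Fix a perturbation. We construct decreasing sets of types $T_i^l$. Let $\eta_l$ be the probability that some agent $i$ has a type outside $T_i^l$. Take $T_i^0$ to be the normal types, or the $\delta$-normal types when $A^0=A$. Then $\eta_0\leq\eta$.

Given $T^{l-1}$, first delete every type who assigns probability less than $1-\delta$ to $T_{-i}^{l-1}$. By Markov's inequality, the deleted types of each agent have probability at most $\eta_{l-1}/\delta$. Next, go through the remaining types in a sequence that lists each of them infinitely often. Delete a type if, when his turn comes, he assigns probability less than $p$ to the event that all other agents' types are still present. Let $T_i^l$ be the types of $i$ that are never deleted. Each of them assigns probability at least $p$ to $T_{-i}^l$, by continuity from above.

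Deleting $\tau$ in the second phase lowers the probability that all agents' types are present by at most $p\Pi(\tau)$. The deleted types of each agent have probability at most $\eta_l$. Hence
\[
\eta_l\leq(1+n/\delta)\eta_{l-1}+np\,\eta_l .
\]
Since $np=1/2$, we obtain $\eta_L\leq\kappa\eta$ with $\kappa=(2+2n/\delta)^L$.

Restrict each type in $T_i^0$ to $A_i^l$, where $l$ is the largest index such that he belongs to $T_i^l$. Leave the other types unrestricted. The restricted game has an equilibrium by the Kakutani--Fan--Glicksberg theorem: the strategy space is a countable product of simplices, and each type's payoff is continuous by dominated convergence.

No restriction binds. Each restricted type has an unrestricted best reply in $A_i^0$, by (i) or because $A^0=A$. If his index is $l\geq1$, his belief satisfies $\beta(A^{l-1}_{-i})\geq1-\delta$ and $\beta(A^l_{-i})\geq p$, and his expected payoffs are within $\delta$ of $U_i(\cdot,\beta)$. That best reply therefore lies in $A_i^l$. Finally, if $A^0=A$, then (ii) with $l=L$ shows that $a^*$ is strict.
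\end{proof}

\paragraph{Withdrawal Rule:} Let $(M,g,t)$ and $\mu$ induce $f$, with every inequality in (\ref{IC}) holding with slack at least $\gamma>0$. Fix a default $y_0\in Y$, and take $C\geq\gamma$ such that
\begin{equation}\label{C}
|u_i(\theta,g(m))+t_i(m)-u_i(\theta,y_0)|+c_i\leq C\quad\text{for all }i,\theta,m.
\end{equation}
Choose constants and an integer $J$ as follows:
\begin{equation}\label{const}
\Lambda\equiv\frac{6}{\gamma p},\qquad\alpha\equiv\frac{1}{2Cn\Lambda},\qquad J\geq\frac2\alpha,\qquad W\equiv\Big\{0,\frac1J,\dots,1\Big\}.
\end{equation}
Note that $\alpha<1$. Let $K\equiv2C/\alpha$.

The \emph{main part} of agent $i$'s message consists of a report $m_i\in M_i$, a participation level $w_i\in W$, and, if $c_i>0$, a forecast $b_i\in\{\pi_i(s_i):s_i\in S_i\}$. He also sends a \emph{note} $(r_i,x_i,e_i)\in R_i\times W\times\{0,1\}$. The note is meant to disclose his information, his lowest participation level, and whether he ever misreports. From the notes of the other agents, the planner computes
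\begin{equation}\label{Z}
\Gamma_i\equiv\Big(\prod_{j\neq i}x_j\Big)\cdot
\begin{cases}\gamma&\text{if }e_j=0\text{ for all }j\neq i,\\-2C&\text{otherwise,}\end{cases}
\qquad\quad Z_i\equiv\Lambda\Gamma_i-1 .
\end{equation}
She implements $g(m)$ with probability $\prod_jw_j$ and $y_0$ otherwise. Agent $i$ receives
\begin{equation}\label{transfer}
\Big(\prod_jw_j\Big)t_i(m)-K(w_i-Z_i)^2-K'\,\one\{r_{-i}\in S_{-i}\}\,\|b_i-\one_{r_{-i}}\|^2
\end{equation}
plus a constant. The last term is omitted if $c_i=0$. The scale $K'$ is chosen in Step 1.

The expectation of $\Gamma_i$ will be, up to a small error, a lower bound on the agent's incentive to report according to $\mu_i$. The second term in (\ref{transfer}) makes him withdraw when this bound is low. Participation is graded so that it varies little with his signal. An all-or-nothing exit would bias the reports on which the others' incentives depend.

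We verify the conditions of Lemma~\ref{L1} for the profile $a^*$ in which each agent reports $\mu_i(s_i)$, sets $w_i=1$, forecasts $\pi_i(s_i)$, and writes the note $(s_i,1,0)$. We use the same symbol for a component of a message and for the corresponding function of the signal.

\paragraph{Step 1: Honest Notes and Learning} Call a plan \emph{honest} if:
\begin{itemize}
\item $x_i$ is constant and equals $\min_{s_i}w_i(s_i)$;
\item $e_i$ is constant, and equals $0$ if and only if the functions $m_i$ and $\mu_i$ coincide;
\item $r_i\equiv\varnothing$ if $c_i>0$ and the main part is constant, and otherwise $r_i(s_i)=s_i$ for all $s_i$.
\end{itemize}
Let $A_i^0$ be the set of honest plans. An agent's note affects neither the outcome nor his transfer, and making it honest does not raise his learning cost. So (i) holds.

Let $A_i^1$ be the honest plans with $b_i(s_i)=\pi_i(s_i)$ for all $s_i$, or all honest plans if $c_i=0$. Since costly signals are correlated, $\pi_i(\cdot)$ is non-constant when $c_i>0$. Thus every plan in $A_i^1$ discloses the signal.

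Suppose $c_i>0$, $\beta(A^0_{-i})=1$ and $\beta(A^1_{-i})\geq p$. The forecast is scored exactly when all the other plans disclose their signals. This event is independent of $s$ and has probability at least $p$. A wrong forecast $b$ at $s_i$ therefore costs at least $K'p\,\pi(s_i)\|b-\pi_i(s_i)\|^2$. Correcting all wrong forecasts changes nothing else in the agent's payoff, except that it may add $c_i$ to his cost. Choose $K'$ so that each of these finitely many losses exceeds $c_i$. Then (ii) holds for $l=1$.

\paragraph{Step 2: Participation Varies Little} Suppose $\beta(A^1_{-i})=1$. By Step 1, honest best replies lie in $A_i^1$. All plans in $A^1_i$ have the same learning cost and the same forecast score. Moreover, $\Gamma_i$ depends on the others' plans but not on their signals. Write $\overline\Gamma$ for its expectation under $\beta$. At each signal, an honest best reply chooses $(m_i,w_i)$ to maximize
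\begin{equation}\label{obj}
w_iG(s_i,m_i)-K\big(w_i-(\Lambda\overline\Gamma-1)\big)^2,
\end{equation}
where
\[
G(s_i,m_i)\equiv\E_\beta\Big[\Big(\prod_{j\neq i}w_j\Big)\big(u_i(\theta,g(m))+t_i(m)-u_i(\theta,y_0)\big)\ \Big|\ s_i\Big]\in[-C,C].
\]
Let $w^\circ$ be the point of $[0,1]$ nearest to $\Lambda\overline\Gamma-1$. Completing the square in (\ref{obj}) gives
\begin{equation}\label{w}
|w_i(s_i)-w^\circ|\leq\frac{C}{2K}+\frac1{2J}\leq\frac\alpha2\quad\text{for every }s_i .
\end{equation}
So (ii) holds for $A_i^2\equiv\{a_i\in A_i^1:\max w_i-\min w_i\leq\alpha\}$.

\paragraph{Step 3: Agents Who Misreport Withdraw} Suppose $\beta(A^2_{-i})=1$. Then $\prod_{j\neq i}w_j$ is always within $(n-1)\alpha$ of $\prod_{j\neq i}x_j$. Replace the first product by the second in $G$, and condition on the others' plans. If they all report according to $\mu$, the gain from $\mu_i(s_i)$ over any other report is at least $\gamma\prod_{j\neq i}x_j$, by (\ref{IC}). Otherwise it is at least $-2C\prod_{j\neq i}x_j$. Hence, for $m_i\neq\mu_i(s_i)$,
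\begin{equation}\label{gain}
G(s_i,\mu_i(s_i))-G(s_i,m_i)\geq\overline\Gamma-2C(n-1)\alpha .
\end{equation}
If $\overline\Gamma\geq1/\Lambda=2Cn\alpha$, this gain is positive. An honest best reply then reports $\mu_i(s_i)$ wherever $w_i(s_i)>0$, so $e_i=0$ or $x_i=0$. If $\overline\Gamma<1/\Lambda$, then $w^\circ=0$, and $x_i\leq\alpha$ by (\ref{w}). So (ii) holds for
\[
A_i^3\equiv\{a_i\in A_i^2:e_i=0\text{ or }x_i\leq\alpha\}.
\]

\paragraph{Step 4: Withdrawal Does Not Spread} Suppose $\beta(A^3_{-i})=1$ and $\beta(a^*_{-i})\geq p$. On $A^3_{-i}$ we have $\Gamma_i\geq-2C\alpha$, and at $a^*_{-i}$ we have $\Gamma_i=\gamma$. Thus
\[
\overline\Gamma\geq\gamma p-2C\alpha\geq\gamma p/2=3/\Lambda .
\]
The derivative of (\ref{obj}) in $w_i$ is then at least $2K-C>0$ on $[0,1]$. So $w_i\equiv1$, and $m_i=\mu_i$ by (\ref{gain}). This proves (ii) for $A^4\equiv\{a^*\}$.

The profile $a^*$ induces $f$, and $\omega$ is independent of $(\theta,s)$. Lemma~\ref{L1} therefore gives an equilibrium with error at most $\kappa\eta$ in every $\eta$-perturbation. Under $a^*$ the second term of (\ref{transfer}) is constant. We choose the additive constant to cancel it and the mean of the third term, which gives the claims about transfers.

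\paragraph{The Converse:} Suppose a mechanism robustly implements $f$. Apply the definition to the trivial perturbation and let $\varepsilon\to0$. By compactness, some mixed Nash equilibrium $\sigma$ of (\ref{U}) induces $f$. Consider the direct mechanism that draws a plan profile from $\sigma$ and applies it to the reported signals. Misreporting according to $d:S_i\to S_i$ replaces each plan $a_i$ by $a_i\circ d$. For $a_i$ in the support of $\sigma_i$, this raises neither the net payoff nor the learning cost. It therefore does not raise the payoff gross of that cost, which gives (\ref{IC}). This completes the proof of Theorem~\ref{T1}. \qed

\begin{proof}[Proof of Corollary~\ref{C1}]
For part 1, take a direct mechanism that induces $f$ under truthful reports. Pay an agent who reports $s_i$ a large multiple of the quadratic score of $\pi_i(s_i)$ against the others' reports. Then (\ref{IC}) is strict.

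For part 2, consider the direct mechanism that pays these scores, selects an agent uniformly, and sells him the item of his menu that corresponds to his report. By (\ref{menu}), truth-telling satisfies (\ref{IC}) strictly. Let $f^\circ$ be the function it induces. Every incentive compatible $f'$ is induced by truth-telling in some direct mechanism satisfying (\ref{IC}). Mixing direct mechanisms shows that such functions form a convex set, and that $(1-\lambda)f'+\lambda f^\circ$ is strictly incentive compatible for $\lambda\in(0,1]$. Every point of the relative interior has this form.
\end{proof}

\subsection{Impossibility under Independent Signals}

\begin{Theorem}\label{T2}
Fix costs and a signal distribution such that, for $i=1,2$, we have $c_i>0$, $|S_i|\geq2$, and $s_i$ is independent of $s_{-i}$. There are an environment with these costs and signals, and a social choice function $f$, such that:
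\begin{enumerate}
\item $f$ is strictly incentive compatible, and it is induced by a strict equilibrium of some mechanism when learning costs are included.
\item For every $\eta\in(0,1)$, there is an $\eta$-perturbation of preferences over outcomes under which every equilibrium of every mechanism has error at least $1/2$.
\end{enumerate}
\end{Theorem}

Consider two agents with costly, nontrivial signals. Theorems~\ref{T1} and~\ref{T2} show that strict incentive compatibility implies robust implementability in all environments with a given signal distribution \emph{if and only if} the signals are correlated. The equivalence also holds for the smaller class of perturbations of Pei and Strulovici.

\begin{proof}
Let $\theta=s$ and $Y=\{-1,1\}$. For $i=1,2$, choose $\phi_i:S_i\to\mathbb R\setminus\{0\}$ with $\E\phi_i=0$ and $\E|\phi_i|=1$, and set
\[
u_i(\theta,y)=\tfrac32c_i\,\phi_1(s_1)\phi_2(s_2)\,y .
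\]
Any other agents are indifferent among outcomes. Let $f$ select the sign of $\phi_1\phi_2$. Ask agents 1 and 2 for the signs of $\phi_1$ and $\phi_2$, implement their product, give the others a single message, and make no transfers. Against a truthful partner, the true sign is strictly optimal at each signal. Truth-telling yields $c_i/2$ net of the cost, and a constant plan yields zero. This proves part 1.

Now fix any mechanism. Suppose agent 1 believes that agent 2's plan is constant with probability at least $1/2$. Compare a non-constant plan $a_1$ with the random constant plan $a_1(s_1')$, where $s_1'$ is an independent copy of $s_1$. Since $s_1$ is independent of $s_{-1}$, the two generate the same distribution of message profiles, and hence the same expected transfer. If either agent $j\in\{1,2\}$ uses a constant plan, then $s_j$ is independent of $(s_{-j},y)$, so $\E u_1=0$. Otherwise $\E u_1\leq\frac32c_1$. The net gain from $a_1$ is thus at most $\frac34c_1-c_1<0$, and all of agent 1's best replies are constant. The same holds with the two agents exchanged.

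Use the distribution and partitions in (\ref{chain}), with trivial partitions for any other agents. Let type $\{\omega_0\}$ be indifferent among outcomes, and let all other types be normal. By the same comparison, type $\{\omega_0\}$ uses only constant plans. By induction, so do all types of agents 1 and 2. Given the other signals, the outcome distribution then does not depend on $(s_1,s_2)$, while $f$ takes both values. The error is at least $1/2$.
\end{proof}

\subsection{Robust Implementation with a Preliminary Round}

In a \emph{two-round mechanism}, the planner may begin by sending each agent a private random message. She collects first-round messages, makes a public announcement, and collects second-round messages. All message sets are finite. Agents may covertly learn at any time, including before the first round. Perturbations and robust implementation are defined as before, using the strategic form of this game.

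\begin{Theorem}\label{T3}
In any environment, suppose $f$ is induced by a strict equilibrium $\mu$ of the game (\ref{U}) of some mechanism. Then a two-round mechanism robustly implements $f$. In the unperturbed game, its outcomes, transfers, and learning decisions are those of $\mu$.
\end{Theorem}

\begin{proof}
Let every unilateral deviation from $\mu$ lose at least $\gamma>0$. Define $C,\Lambda,\alpha,J,W$ by (\ref{C}) and (\ref{const}). Let $\pi_0\equiv\min_{i,s_i}\pi(s_i)$, and take $K>4CJ/\pi_0$.

The planner privately tells each agent a number $\xi_i$, drawn independently and uniformly from $W\setminus\{0\}$. Each agent says \emph{go} or \emph{stop} and writes a note $(x_i,e_i)\in W\times\{0,1\}$. An agent who says \emph{go} receives $K(Z_i-\xi_i)$, with $Z_i$ given by (\ref{Z}). The planner announces only whether everyone said \emph{go}. If so, she runs the original mechanism. If not, she implements $y_0$.

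For each draw $\xi_i$, a strategy determines the set $F_i\subseteq S_i$ of signals at which the agent says \emph{go}, and a second-round plan on $F_i$. Let $A_i^0$ consist of the strategies with two properties. First, the agent learns before the first round only if $F_i\notin\{\emptyset,S_i\}$. Otherwise he learns only if the second round takes place and his plan is non-constant. Second, his note is constant and honest: $x_i$ is the fraction of draws with $F_i=S_i$, and $e_i=0$ if and only if he uses $\mu_i$ at all those draws. Condition (i) of Lemma~\ref{L1} holds, since notes do not affect their author and postponing learning does not raise its cost.

Suppose $\beta(A^0_{-i})=1$, and let $\overline Z\equiv\Lambda\overline\Gamma-1$. A best reply in $A_i^0$ is optimal at each draw. Apart from the payment for \emph{go}, payoffs relative to $y_0$ lie in $[-C,C]$. By the choice of $K$,
\begin{equation}\label{cut}
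F_i=S_i\ \text{ if }\ \overline Z-\xi_i\geq\tfrac1{2J},\qquad
F_i=\emptyset\ \text{ if }\ \overline Z-\xi_i\leq-\tfrac1{2J}.
\end{equation}
So (ii) holds for the set $A_i^1$ of strategies in $A_i^0$ that have $F_i\notin\{\emptyset,S_i\}$ for at most one draw.

Suppose $\beta(A^1_{-i})=1$. Consider a draw with $F_i=S_i$, and the gain from $\mu_i$ over another plan, given the others' strategies and draws. If $F_j=S_j$ for all $j\neq i$, the gain is at least $\gamma$ when all their notes have $e_j=0$, and at least $-2C$ otherwise. If some $F_j=\emptyset$, the gain is zero, because no learning cost is paid. The remaining event has probability at most $(n-1)\alpha$. The expected gain is therefore at least $\overline\Gamma-2C(n-1)\alpha$. If $\overline\Gamma\geq1/\Lambda$, it is positive, so $e_i=0$. If $\overline\Gamma<1/\Lambda$, the agent always stops by (\ref{cut}), and again $e_i=0$. So (ii) holds for $A_i^2\equiv\{a_i\in A_i^1:e_i=0\}$.

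Let $a_i^*\in A_i^2$ always say \emph{go} and then use $\mu_i$. If $\beta(A^2_{-i})=1$ and $\beta(a^*_{-i})\geq p$, then $\overline\Gamma\geq\gamma p$ and $\overline Z\geq5$. By (\ref{cut}) and the preceding paragraph, $a_i^*$ is the only best reply in $A_i^0$. Lemma~\ref{L1} applies. Finally, charge each agent $K(\Lambda\gamma-1-\xi_i)$ whatever he does. This leaves incentives unchanged and cancels the first-round payment under $a^*$.
\end{proof}

\section{A Stronger Notion of Robust Implementation}\label{sec5}

An arbitrarily small reluctance to admit misconduct could upset the honest notes of Section~\ref{sec4}. We now require robustness to $(\eta,\delta)$-perturbations, which allow every type such a reluctance. This corresponds to the strict robustness of Morris, Oyama and Takahashi (2023). We use three conditions.

\begin{enumerate}
\item[(G1)] Each $S_i$ has a partition into blocks $S_i^k$, with a common index set, such that the support of $s$ is $\bigcup_k\prod_iS_i^k$.
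\item[(G2)] For all $i$ and $s_i\neq s_i'$, there is $j\neq i$ with $\pi_{ij}(s_i)\neq\pi_{ij}(s_i')$.
\item[(G3)] For every $i$, the vectors $v_i(r)$, $r\in R_i$, are distinct.
\end{enumerate}

Condition (G1) covers full support, with one block, and identical signals, with singleton blocks. Condition (G3) says that an agent's information affects his preferences, however slightly. It implies $|S_i|\geq2$. If $\Theta$, $Y$ and all $S_i$ have at least two elements, the three conditions hold for generic $(\pi,u)$. When $s_1=s_2=\theta$, they hold for generic $u$.

\begin{Theorem}\label{T4}
Suppose (G1)--(G3) hold, and let the costs be arbitrary. For every feasible $f$, there are a one-round mechanism and $\kappa,\delta>0$ such that $f$ is induced by a strict equilibrium, and every $(\eta,\delta)$-perturbation has an equilibrium with error at most $\kappa\eta$.
\end{Theorem}

An agent's information can be elicited strictly by letting him choose from his menu. Since this distorts the outcome, we do it only when he expects something unusual. The difficulty is that agents might coordinate on lies that look entirely usual to each of them. We first construct an index of lying such that an agent who sees nothing unusual cannot have an index much above the one he expects of his partner. Lies can then be eliminated in decreasing order of the index.

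\subsection{An Index of Lying}

In this section, the constants in $O(\cdot)$ depend only on the signal distribution.

\begin{Lemma}\label{L2}
Assume (G1). For each block $k$ and $i\neq j$, there is a nonnegative function $H^k_{ij}$ on the maps $d:S_i^k\to R_i$ such that:
\begin{enumerate}
\item[(a)] $H_{ij}^k$ vanishes at the identity. If $H^k_{ij}(d)=0$, then $d(s_i)\in S_i^k$ and $\pi_{ij}(d(s_i))=\pi_{ij}(s_i)$ for all $s_i\in S_i^k$.
\item[(b)] Let $d:S_i^k\to S_i$, and let $d':S_j^k\to R_j$ be a random map independent of the signals. Suppose that for each $s_i\in S_i^k$, the distribution of $d'(s_j)$ given $s_i$ is within $\alpha$ of $\pi_{ij}(d(s_i))$. Then $H^k_{ij}(d)\leq\E H^k_{ji}(d')+O(\alpha)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition on block $k$. Let $P:L^2(S_j^k)\to L^2(S_i^k)$ be conditional expectation given $s_i$. Its adjoint $P^*$ is conditional expectation given $s_j$. Fix a singular value decomposition. It consists of orthonormal bases $(\varphi_l)$ of $L^2(S_i^k)$ and $(\psi_l)$ of $L^2(S_j^k)$, and numbers $\sigma_1\geq\dots\geq\sigma_q>0$, such that
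\[
P\psi_l=\sigma_l\varphi_l\quad\text{and}\quad P^*\varphi_l=\sigma_l\psi_l\quad\text{for }l\leq q,
\]
while $P$ and $P^*$ vanish on the remaining basis vectors. Extend all functions by zero outside the block. Define
\[
X_{lm}(d)\equiv\langle\varphi_l,\varphi_m\circ d\rangle,\qquad
H^k_{ij}(d)\equiv\sum_{m\leq q}\ \sum_{l\geq m}\big|X_{lm}(d)-\one\{l=m\}\big| .
\]
Define $X'_{lm}(d')$ and $H^k_{ji}(d')$ in the same way from $(\psi_l)$. The construction is symmetric in the two agents, so it suffices to prove the claims for $H_{ij}^k$.

For (a), the first claim follows from orthonormality. Suppose $H^k_{ij}(d)=0$. For each $m\leq q$, the function $\varphi_m\circ d$ is then $\varphi_m$ plus a combination of $\varphi_1,\dots,\varphi_{m-1}$. So the map $\varphi\mapsto\varphi\circ d$ preserves the range of $P$, and on that range it is the identity plus a nilpotent map. It does not increase the supremum norm, so its powers are bounded. The nilpotent part must therefore be zero. The range of $P$ contains the function $s_i\mapsto\pi(s_j\mid s_i)$ for each $s_j\in S_j^k$, and also their sum, which is the indicator of the block. These functions are unchanged by composition with $d$, which proves (a).

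For (b), fix $m\leq q$ and integrate $\psi_m$ against the two distributions. This gives
\[
\sigma_m\varphi_m(d(s_i))=\E\big[P(\psi_m\circ d')(s_i)\big]+O(\alpha)\quad\text{for all }s_i\in S_i^k .
\]
The left side is correct also when $d(s_i)$ lies outside the block, since $\pi_{ij}(d(s_i))$ then gives probability zero to $S_j^k$. Taking inner products with $\varphi_l$ yields
\[
X_{lm}(d)=\frac{\sigma_l}{\sigma_m}\E X'_{lm}(d')+O(\alpha)\quad(l\leq q),\qquad X_{lm}(d)=O(\alpha)\quad(l>q).
\]
The ratio $\sigma_l/\sigma_m$ equals one for $l=m$ and is at most one for $l>m$. The triangle inequality gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}

\paragraph{Self-Audit Rule:} Let $f(\theta)=\E[g(s)\mid\theta]$. Fix a small $\alpha\in(0,1)$. The steps below impose finitely many upper bounds on $\alpha$, each depending only on the signal distribution. Let $B_i\subset\Delta(R_{-i})$ be a finite set that contains every $\pi_i(s_i)$ and comes within $\alpha$ of every point of $\Delta(R_{-i})$.

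Agent $i$ sends a forecast $b_i\in B_i$, a bet $z_i\in\{0,1\}$, and a report $r_i\in R_i$. His message is \emph{consistent} if $r_i\in S_i$ and $b_i=\pi_i(r_i)$. It is \emph{audited} if $z_i=1$ or $b_i\notin\pi_i(S_i)$. Only messages that are consistent or audited are allowed. Let $\hat s_i$ be the signal with $\pi_i(\hat s_i)=b_i$, which is unique by (G2), or a fixed signal if there is none.

The planner selects an agent $j$ uniformly at random. If his message is audited, she implements item $r_j$ of his menu and charges him its price. Otherwise she implements $g(\hat s)$. In addition, each agent $i$ receives
\begin{equation}\label{audit}
K\Big[z_i\big(\one\{\text{another agent's message is inconsistent}\}-\alpha\big)-\|b_i-\one_{r_{-i}}\|^2\Big].
\end{equation}
Let $a_i^*(s_i)\equiv(\pi_i(s_i),0,s_i)$. Under $a^*$ nobody is audited, so $a^*$ induces $f$. We apply Lemma~\ref{L1} with $A^0=A$.

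\paragraph{Step 1: Properties of Best Replies} Fix any belief $\beta$ and a best reply $a_i$. Conditional on $s_i$, let $\nu(s_i)$ be the distribution of $r_{-i}$, and let $\zeta(s_i)$ be the probability that another agent's message is inconsistent.

Apart from (\ref{audit}), the payoffs of two plans differ by at most a constant $D$. This constant includes the learning cost and does not depend on $K$. The agent can change $(b_i,z_i)$ at a single signal, adjusting $r_i$ if necessary. So at each $s_i$, his choice comes within $D/(K\pi(s_i))$ of maximizing
\[
z_i(\zeta(s_i)-\alpha)-\|b_i-\nu(s_i)\|^2 .
\]
Choose $K$ so that this tolerance is below $\alpha^2$, and below the squared distance between any two points of $B_i$. Then, at every signal:
\begin{enumerate}
\item[(F1)] $\|b_i(s_i)-\nu(s_i)\|\leq2\alpha$, and $b_i(s_i)=\nu(s_i)$ if $\nu(s_i)\in B_i$.
\item[(F2)] If $z_i(s_i)=0$, then $\zeta(s_i)\leq2\alpha$. If $\zeta(s_i)=0$, then $z_i(s_i)=0$.
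\item[(F3)] If $a_i(s_i)$ is audited, then $r_i(s_i)=s_i$ when $a_i$ is non-constant, and $r_i(s_i)=\varnothing$ when $a_i$ is constant.
\item[(F4)] If $a_i(s_i)$ is not audited and $s_i\in S_i^k$, then with $\beta$-probability $1-O(\alpha)$, every other agent's plan is consistent at all his signals in block $k$.
\end{enumerate}
The first two properties follow from the choice of $K$. For (F3), an audited agent's report affects his payoff only through the item he buys. He buys it with probability $1/n$, whatever the others do. By (\ref{menu}) and (G3), changing to the stated report is strictly profitable, and it does not raise his learning cost. For (F4), by (G1), every signal of another agent in block $k$ has positive probability given $s_i$. So (F4) follows from (F2).

\paragraph{Step 2: Eliminating Consistent Lies} For a plan $a_i$, let $H_i(a_i)$ be the maximum of $H^k_{ij}(r_i|_{S_i^k})$ over all $j\neq i$ and all blocks $k$ throughout which $a_i$ is consistent. Set $H_i(a_i)=0$ if there is no such block. The values of all the functions $H^k_{ij}$ form a finite set $\mathcal H$, which contains zero and depends only on the signal distribution. Let $\Delta>0$ be a lower bound on the gaps between its elements. The first sets in our sequence are $\{a_i:H_i(a_i)\leq h\}$, as $h$ decreases through $\mathcal H$.

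To verify (ii), fix $h>0$ in $\mathcal H$. Suppose $\beta$ gives probability one to all other indices being at most $h$, and probability at least $p$ to all being below $h$. Suppose a best reply has $H_i(a_i)\geq h$, with the maximum attained at $(k,j)$. Then $r_i(s_i)\neq s_i$ for some $s_i\in S_i^k$, and $r_i(s_i)\neq\varnothing$ by consistency. By (F3) this message is not audited, so (F4) applies to block $k$.

By consistency and (F1), $\nu(s_i')$ is within $2\alpha$ of $\pi_i(r_i(s_i'))$ for every $s_i'\in S_i^k$. Take marginals on $R_j$, and apply Lemma~\ref{L2}(b) and then (F4):
\[
H_i(a_i)\ \leq\ \E_\beta H^k_{ji}(r_j|_{S_j^k})+O(\alpha)\ \leq\ \E_\beta H_j(a_j)+O(\alpha)\ \leq\ h-p\Delta+O(\alpha).
\]
For small $\alpha$ this is a contradiction. The sequence therefore reaches $\{a_i:H_i(a_i)=0\}$. By Lemma~\ref{L2}(a) and (G2), such a plan reports the true signal on every block throughout which it is consistent.

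\paragraph{Step 3: Reports Reveal Information} The next set consists of the plans for which $r_i$ is the identity or $r_i\equiv\varnothing$. These plans have index zero.

Suppose $\beta$ is concentrated on plans of index zero, and a best reply is not audited at $s_i$. By (F4) and Step 2, $\nu(s_i)$ is within $O(\alpha)$ of $\pi_i(s_i)$. An unaudited message is consistent, so (F1) gives
\[
\|\pi_i(r_i(s_i))-\pi_i(s_i)\|=O(\alpha).
\]
For small $\alpha$, (G2) implies $r_i(s_i)=s_i$. Together with (F3), this shows that a non-constant best reply always reports the true signal. A constant best reply cannot do so, since $|S_i|\geq2$. It is therefore audited, and it reports $\varnothing$ by (F3).

\paragraph{Step 4: Agents Learn and Audits Stop} The next set consists of the plans for which $r_i$ is the identity. Suppose $\beta$ is concentrated on the sets of Step 3, and all other agents report their signals with probability $x\geq p$. The restriction of $\nu(s_i)$ to $S_{-i}$ is $x\pi_i(s_i)$. By (F1), for $s_i\neq s_i'$ and small $\alpha$,
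\[
\|b_i(s_i)-b_i(s_i')\|\geq p\|\pi_i(s_i)-\pi_i(s_i')\|-4\alpha>0 .
\]
Every best reply is thus non-constant, and it reports the signal by Step 3.

The next set also requires $b_i(s_i)=\pi_i(s_i)$. If all others report their signals, then $\nu(s_i)=\pi_i(s_i)\in B_i$, so (ii) follows from (F1). The last set is $\{a^*\}$. If all others report their signals and make these forecasts, then $\zeta\equiv0$, so (ii) follows from (F2). Lemma~\ref{L1} now proves the theorem. \qed

\section{Conclusion}\label{sec6}

With transfers, ex ante robustness requires no more than strict incentive compatibility, provided that costly signals are correlated. For other signals, every strict equilibrium outcome can be made robust by letting agents communicate before they have to learn. Our results have limits. Environments are finite, the planner knows $\pi$, perturbations are independent of the signals, and transfers may be large. When distinct signals induce the same beliefs, we do not settle functions that are only weakly incentive compatible. For one-round mechanisms, we also do not settle the case in which exactly one costly signal is independent of the rest.

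The closest work is Pei and Strulovici (2021), from whom we take the problem and the use of a restricted game together with the critical path lemma. Their mechanisms make certain messages unattractive to every type, which is why they restrict the perturbations. Ours need only discipline normal types. The contagion in Section~\ref{sec2} and Theorem~\ref{T2} follows Rubinstein (1989). Kajii and Morris (1997) show that a given game may have no robust equilibrium. Our results show that a planner who chooses the game can usually supply one.

When information is free, Abreu and Matsushima (1992a,b) obtain virtual implementation in iteratively undominated strategies under a measurability condition. This gives robustness for an approximation of $f$. Our menus are a version of their dictator lotteries, which the Self-Audit Rule uses only off the equilibrium path. Iterated dominance cannot deliver our results when costs are large, since an equilibrium without learning then exists in every one-round mechanism (Pei and Strulovici 2021, Proposition 2). Chen, Kunimoto and Sun (2023) show that under a generic correlation condition, incentive compatibility suffices for continuous implementation with small transfers. Their information is free, and they maintain knowledge of payoffs. Oury and Tercieux (2012) perturb payoffs in an interim sense and derive monotonicity for strict continuous implementation. Theorem~\ref{T4} shows that the ex ante criterion avoids monotonicity even for strict equilibria and message-dependent payoffs.

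Finally, we use several familiar instruments. Bets on the reports of others come from Cr\'emer and McLean (1988), and Miller, Resnick and Zeckhauser (2005) scale scoring rules to induce effort. Reports that affect only the transfers of others appear in Mezzetti (2004). Halac, Lipnowski and Rappoport (2021) use privately drawn payment terms to control strategic uncertainty. Our contribution is to combine such instruments, through graded withdrawal and the index of lying, in finite mechanisms that stop contagion from arbitrary behavior.

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abreu, D. and H. Matsushima (1992a), ``Virtual Implementation in Iteratively Undominated Strategies: Complete Information,'' \emph{Econometrica} 60, 993--1008.
\item Abreu, D. and H. Matsushima (1992b), ``Virtual Implementation in Iteratively Undominated Strategies: Incomplete Information,'' mimeo.
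\item Bergemann, D. and S. Morris (2005), ``Robust Mechanism Design,'' \emph{Econometrica} 73, 1771--1813.
\item Chen, Y.-C., T. Kunimoto and Y. Sun (2023), ``Continuous Implementation with Payoff Knowledge,'' \emph{Journal of Economic Theory} 209, 105624.
\item Cr\'emer, J. and R. McLean (1988), ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica} 56, 1247--1257.
\item Halac, M., E. Lipnowski and D. Rappoport (2021), ``Rank Uncertainty in Organizations,'' \emph{American Economic Review} 111, 757--786.
\item Kajii, A. and S. Morris (1997), ``The Robustness of Equilibria to Incomplete Information,'' \emph{Econometrica} 65, 1283--1309.
\item Mezzetti, C. (2004), ``Mechanism Design with Interdependent Valuations: Efficiency,'' \emph{Econometrica} 72, 1617--1626.
\item Miller, N., P. Resnick and R. Zeckhauser (2005), ``Eliciting Informative Feedback: The Peer-Prediction Method,'' \emph{Management Science} 51, 1359--1373.
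\item Morris, S., D. Oyama and S. Takahashi (2023), ``Strict Robustness to Incomplete Information,'' \emph{Japanese Economic Review} 74, 357--376.
\item Oury, M. and O. Tercieux (2012), ``Continuous Implementation,'' \emph{Econometrica} 80, 1605--1637.
\item Oyama, D. and O. Tercieux (2009), ``Iterated Potential and Robustness of Equilibria,'' \emph{Journal of Economic Theory} 144, 1726--1769.
\item Pei, H. and B. Strulovici (2021), ``Robust Implementation with Costly Information,'' arXiv:2112.06032. Revised version in \emph{Review of Economic Studies}, doi:10.1093/restud/rdae016. Numbered results refer to the 2021 version.
\item Rubinstein, A. (1989), ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge','' \emph{American Economic Review} 79, 385--391.
\item Tercieux, O. (2006), ``$p$-Best Response Set,'' \emph{Journal of Economic Theory} 131, 45--70.
\end{list}
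\end{small}

\end{document}
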